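\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqt}{\mathbf{F}_q^\times}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\KL}{\mathcal{K}\ell}
\newcommand{\lf}{\lambda_f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
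\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Swan}{Swan}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Algebraic twists of $\GL_3\times\GL_2$ $L$-functions and the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin, Michel and Sawin on sums of
$\GL_3\times\GL_2$ Rankin--Selberg coefficients against trace functions of prime
modulus. It rests on a large sieve inequality for which one does not need to know
which of the underlying correlation sums are large. The resulting bound is slightly
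stronger and holds for sums of any length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall the work of Lin, Michel and Sawin \cite{LMS} on which this paper builds.

Fix Hecke cusp forms $\varphi$ for $\SL_3(\Zz)$ and $f$ for $\SL_2(\Zz)$, the latter
holomorphic or Maass, with eigenvalues $\lambda(r,n)$ and $\lf(n)$. For a non-trivial
character $\chi$ of prime modulus $q$, Sharma \cite{Sh} obtained the subconvex bound
$L(\varphi\times f\times\chi,1/2)\ll q^{3/2-1/16+o(1)}$. It comes from cancellation,
for $K=\chi$ and $X$ near $q^3$, in the sum
$$S^t_V(K,X)=\sum_{r,n\geq1}\lambda(r,n)\lf(n)K(nr^2)V\Bigl(\frac{nr^2}X\Bigr).$$
Here $V$ is smooth, supported in $[1,2]$, and for some $Z\geq1$ satisfies
\begin{equation}\label{V}
V^{(i)}(x)\ll_i Z^i\qquad(i\geq0).
\end{equation}

In \cite{LMS} the character is replaced by the trace function $K$ of a geometrically
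irreducible middle extension sheaf $\mcF$ on $\mathbf P^1_{\Fq}$, pure of weight $0$
and of conductor $C(\mcF)$. Such a sheaf is \emph{Fourier} if it is geometrically
neither constant nor an Artin--Schreier sheaf. It is \emph{good} if it is Fourier and
has the following two properties, where $\KL_2$ is the Kloosterman sheaf.
\begin{itemize}
\item (MO) For no $\lambda\in\Fqt$ does the homomorphism from the geometric
fundamental group to $\SL_2/\{\pm1\}$ defined by $[\times\lambda]^*\KL_2$ factor
through the geometric monodromy group of $\mcF$.
\item (SL) None of the slopes of $\mcF$ at $\infty$ equals $1/2$.
\end{itemize}

\begin{theorem}\label{main}
Let $K$ be the trace function of a good sheaf $\mcF$ modulo a prime $q$, and let $V$
satisfy \eqref{V}. For all $X\geq1$ and $\eps>0$,
$$S^t_V(K,X)\ll(qX)^\eps\bigl(Z^{3/4}X^{3/4}q^{11/16}+Xq^{-1/8}\bigr).$$
The implied constant depends only on $\eps$, $\varphi$, $f$, $C(\mcF)$ and the
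constants in \eqref{V}.
\end{theorem}

We deduce the main theorem of \cite{LMS}.

\begin{corollary}[{\cite[Theorem 1.1]{LMS}}]\label{cor}
Let $\theta_3=5/14$. If moreover $Z^4q^{11/4}<X<Z^4q^{(7-\theta_3)/2}$, then
$$S^t_V(K,X)\ll q^{o(1)}\Bigl(ZX^{3/4}q^{11/16}
+Z^{\frac{4(1-\theta_3)}{3-2\theta_3}}X^{\frac{2-\theta_3}{3-2\theta_3}}
q^{\frac{11(1-\theta_3)}{4(3-2\theta_3)}}+Xq^{-1/8}\Bigr).$$
For $X=q^3$ this gives $S^t_V(K,q^3)\ll Zq^{3-1/16+o(1)}$.
\end{corollary}

\begin{remark}
(1) We obtain the corollary without its middle term.

(2) Of the Fourier hypothesis we use only that $\mcF$ is not geometrically constant.
The proof therefore also covers non-trivial additive characters.

(3) The result of \cite{LMS} has been extended to products of two primes in
\cite{LM}, and Sharma's bound has been made hybrid in \cite{HX}.
\end{remark}

\subsection{Principle of the proof}
The outline is that of \cite{Sh,LMS}, which goes back to Munshi \cite{Mu2}. One
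introduces an amplifier as in \cite{Mu1}, separates $\varphi$ from $f$ and $K$ using
fractions with denominator $cq$ as in \cite{HMQ}, and applies both Voronoi formulas.
In the generic case this produces a sum of the shape
$$\sum_n\lambda(n,1)\sum_{\xi,\alpha,\beta}
\gamma_{\xi,\alpha,\beta}\,e(n\xi)\widehat H_{\alpha,\beta}(n).$$
Here $\xi$ runs over Farey fractions, and $H_{\alpha,\beta}$ is essentially the trace
function of a sheaf $\mcH_{\alpha,\beta}$ modulo $q$. After Cauchy--Schwarz in $n$
one meets the correlation sums
\begin{equation}\label{corr}
\sum_{v\in\Fq}H_{\alpha,\beta}(v+\delta)\ov{H_{\alpha',\beta'}(v)}.
\end{equation}
Our argument differs from that of \cite{LMS} in three ways.

First, the hardest geometric step in \cite{LMS} is to show that \eqref{corr} is
$O(q^{1/2})$ for every $\delta\neq0$. We do not need this. Each $\mcH_{\alpha,\beta}$
is irreducible and singular at $0$, so \eqref{corr} can be large only if $\delta$ is
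one of the boundedly many singular points of $\mcH_{\alpha,\beta}$. In a large sieve
inequality (Proposition \ref{sieve}), boundedly many exceptional shifts cost no more
than the diagonal. Thus we neither locate the other singularities nor study their
monodromy, and we use neither semicontinuity nor local convolution.

Second, we write the delta symbol as a \emph{non-negative} partition of unity on the
circle and estimate everything in $L^2$. Integral transforms are then only truncated
and bounded by Plancherel's formula. The only complete sums to the modulus $c$ are
Ramanujan sums. All degenerate moduli are handled together by the classical large sieve.

Third, our amplifier may be supported on arbitrary integers prime to $q$. This lets it
absorb the variable $r$, which disappears from the main argument.

The sheaf $\mcH_{\alpha,\beta}$ is, up to notation, the sheaf $\mathcal Z$ of
\cite{LMS}. Its irreducibility, its description by two Fourier transforms and its
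singularity at $0$ are found there. We reprove these facts in \S\ref{secsieve}, and the
Euler characteristic argument ending the proof of Lemma \ref{ram} is taken from
\cite{LMS}. No result of that paper is assumed. For an earlier combination of the delta
method and $\GL_3$ Voronoi summation with the large sieve, see \cite{DLY}.

\subsection*{Notation}
We put $e(x)=e^{2\pi ix}$ and write $S(m,n;c)$ for the Kloosterman sum. A star
restricts a sum to invertible classes, and $\ov a$ is the inverse of such a class.
Arithmetic functions vanish at non-integers. For a function $F$ on $\Fq$,
$$\widehat F(y)=q^{-1/2}\sum_xF(x)e(xy/q),\qquad \|F\|_2^2=\sum_x|F(x)|^2.$$
Finally $\Kl_2(x)=q^{-1/2}S(1,x;q)$, so that $\Kl_2(0)=-q^{-1/2}$.

\section{Background material}

\subsection{Hecke eigenvalues}
We have $\lambda(r,n)=\ov{\lambda(n,r)}$, the Hecke relations ($p$ is prime)
\begin{gather}
\lambda(r,n)=\sum_{h\mid(r,n)}\mu(h)\lambda(r/h,1)\lambda(1,n/h),\qquad
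\lf(hn)=\sum_{g\mid(h,n)}\mu(g)\lf(h/g)\lf(n/g),\label{hecke1}\\
\lambda(1,p)\lambda(r,n)=\lambda(r,pn)+\lambda(pr,n/p)+\lambda(r/p,n),\label{hecke2}
\end{gather}
and the Rankin--Selberg bounds
\begin{equation}\label{RS}
\sum_{n\leq x}|\lf(n)|^2\ll x,\qquad\sum_{nd^2\leq x}|\lambda(n,d)|^2\ll x;
\end{equation}
see \cite{Go}. By \cite{KS}, $\lf(p)\ll p^{\theta_2}$ and
$\lambda(1,p)\ll p^{\theta_3}$ with $\theta_2=7/64$ and $\theta_3=5/14$. Note that
$\theta_2+\theta_3<1/2$. From \eqref{hecke1}--\eqref{RS} we get
\begin{equation}\label{RSp}
\sum_{n\leq x}|\lf(pn)|^2\ll p^{2\theta_2}x,\qquad
\sum_{nd^2\leq x}|\lambda(n,pd)|^2\ll p^{2\theta_3}x.
\end{equation}
For large $P$, the Rankin--Selberg prime number theorem (\cite[Lemma 5.1]{LWY}, with
\cite[Proposition 2.4]{RS} to remove prime powers) gives
\begin{equation}\label{PNT}
\sum_{P\leq p\leq2P}|\lambda(1,p)|^2\gg P/\log P.
\end{equation}

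\subsection{Voronoi formulas}
Let $(a,k)=1$ and $F\in C_c^\infty(\Rr_{>0})$.

\begin{proposition}[{\cite[Theorem A.4]{KMV}}]\label{vor2}
We have
$$\sum_{m\geq1}\lf(m)e\Bigl(-\frac{am}k\Bigr)F(m)
=\frac1k\sum_{m\neq0}\lf(|m|)e\Bigl(\frac{\ov am}k\Bigr)
\int F(x)\mcJ\Bigl(\frac{mx}{k^2}\Bigr)dx.$$
On each half-line, $\mcJ(y)$ is a fixed linear combination of $J$- and $K$-Bessel
functions of $4\pi|y|^{1/2}$.
\end{proposition}

Since $\SL_2(\Zz)$ has no exceptional eigenvalue, $\mcJ(y)\ll(1+|y|)^{-1/4}$. If $F$ is
supported in $[X,2X]$ and $F^{(i)}\ll_i(W/X)^i$ with $W\geq1$, the usual integration by
parts gives
\begin{equation}\label{decay}
\int F(x)\mcJ(xy)\,dx\ll_jX\Bigl(\frac{W^2}{|y|X}\Bigr)^j\qquad(j\geq0).
\end{equation}

\begin{proposition}[{\cite{MS}; see \cite[Lemma 3]{Bl}}]\label{vor3}
For any $\sigma\geq1/2$, the sum $\sum_n\lambda(1,n)e(an/k)F(n)$ equals
$$\sum_\pm\sum_{d\mid k}\sum_{n\geq1}\frac{d\,\lambda(n,d)}{k^2}
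S\Bigl(\ov a,\pm n;\frac kd\Bigr)\frac1{2\pi i}\int_{(\sigma)}
\Bigl(\frac{nd^2}{k^3}\Bigr)^{-s}\Gamma_\pm(s)\Bigl(\int F(x)x^{-s}dx\Bigr)ds.$$
The functions $\Gamma_\pm$ depend only on $\varphi$, are holomorphic for
$\mathrm{Re}\,s>\theta_3$, and satisfy
$\Gamma_\pm(\sigma+it)\ll_\sigma(1+|t|)^{3\sigma-3/2}$.
\end{proposition}

\subsection{A partition of unity}
The next identity plays the role of the delta symbol of \cite{DFI}. It expresses the
constant function as an incomplete Eisenstein series, a device related to Nelson's
formula for Petersson inner products \cite{Ne}. The function $\Psi$ is also familiar in
probability \cite{BPY}.

\begin{lemma}\label{unity}
The function $\Psi(t)=2\sum_{j\geq1}(2\pi j^2t^2-1)e^{-\pi j^2t^2}$ is positive for
$t>0$. For all $C>0$ and $x\in\Rr$,
$$\Psi(C)+\sum_{c\geq1}\sum_{\substack{a\in\Zz\\(a,c)=1}}
\Psi\Bigl(\sqrt{(c/C)^2+C^2(cx-a)^2}\Bigr)=1.$$
\end{lemma}

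\begin{proof}
The lattice $\Lambda=\{(c/C,C(cx-a)):c,a\in\Zz\}$ has covolume $1$, so it is isometric
to its dual. By Poisson summation, $t\sum_{v\in\Lambda}e^{-\pi t^2|v|^2}$ is invariant
under $t\mapsto1/t$. Its derivative at $t=1$ therefore vanishes, that is,
$\sum_{v\neq0}(2\pi|v|^2-1)e^{-\pi|v|^2}=1$. Grouping the multiples of each pair
$\pm v$ of primitive vectors gives the identity.

For $t\geq1$ every term of $\Psi(t)$ is positive. By Poisson summation on $\Zz$,
$$1-\Psi(t)=\frac d{dt}\sum_{j\in\Zz}te^{-\pi j^2t^2}
=\frac d{dt}\sum_{j\in\Zz}e^{-\pi j^2/t^2}
=4\pi\sum_{j\geq1}j^2t^{-3}e^{-\pi j^2/t^2}.$$
Each term of the last sum increases on $(0,1]$, so $\Psi(t)\geq\Psi(1)>0$ there.
\end{proof}

\subsection{The large sieve}
If the points $\xi\in\Rr/\Zz$ are $\Delta^{-1}$-spaced, with $\Delta\geq1$, then for
any interval $J$ we have \cite[Theorem 7.7]{IK}
\begin{equation}\label{LS}
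\sum_{n\in J}\Bigl|\sum_\xi\gamma_\xi e(n\xi)\Bigr|^2
\ll(|J|+\Delta)\sum_\xi|\gamma_\xi|^2.
\end{equation}
A twist by $n^{-it}$ can be added to any such inequality by Gallagher's method \cite{Ga}.

\begin{lemma}\label{gal}
Let $N,T\geq1$, let $(\phi_j)$ be finitely many functions on $\Zz$, and let $Q$ be a
quadratic form with non-negative coefficients. Suppose that
$\sum_{n\in J}|\sum_j\gamma_j\phi_j(n)|^2\leq Q((|\gamma_j|)_j)$ for all complex numbers
$\gamma_j$ and all intervals $J$ of length $N/T$. Then, for all functions
$\gamma_j\in L^2([-T,T])$,
$$\sum_{1\leq n\leq N}\Bigl|\int_{-T}^T\sum_j\gamma_j(t)\phi_j(n)n^{-it}dt\Bigr|^2
\ll T\,Q((\|\gamma_j\|_2)_j).$$
\end{lemma}

\begin{proof}
Put $g_j(u)=\int_{-T}^T\gamma_j(t)e^{-itu}dt$ and $F_n=\sum_j\phi_j(n)g_j$. We have
$$|F_n(\log n)|^2\ll T\int_{\log n}^{\log n+1/T}
\bigl(|F_n(u)|^2+|T^{-1}F_n'(u)|^2\bigr)du.$$
Sum over $n\leq N$. The integers $n$ contributing to a given $u$ lie in an interval of
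length $N/T$. So the terms $|F_n|^2$ contribute at most $T\int Q((|g_j(u)|)_j)\,du$,
which is $\ll TQ((\|\gamma_j\|_2)_j)$ by Cauchy--Schwarz and Plancherel. The same
applies to $T^{-1}F_n'$, with $-it\gamma_j(t)/T$ in place of $\gamma_j(t)$.
\end{proof}

\section{First transformations}\label{secfirst}

Theorem \ref{main} will be deduced in \S\ref{secfinal} from the following estimate.

\begin{proposition}\label{bil}
Let $K$ and $V$ be as in Theorem \ref{main}, and let $X\geq1/2$ and $L\geq1$. Let
$(b_\ell)$ be supported on the integers $\ell\in[L,2L]$ prime to $q$, with
$\sum|b_\ell|^2=1$. Then
$$\Sigma:=\sum_\ell b_\ell\sum_{(m,q)=1}\lambda(1,\ell m)\lf(m)K(m)V(m/X)$$
satisfies
$$|\Sigma|^2\ll(XL)^\eps
\Bigl((qZX)^{3/2}L^{1/2}\bigl(1+L^2q^{-1/2}\bigr)+X^2Lq^{-2/7}\Bigr).$$
\end{proposition}

In proving this we redefine $K(0)=0$ and drop the condition $(m,q)=1$. Put $Y=XL$. We
write $F\lesssim G$ for $F\ll Y^{O(\eps)}G$, and call a quantity \emph{negligible} if
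it is $O_j(Y^{-j})$ for all $j$. Fix a smooth $U$, supported in $[1/2,5]$ and equal to
$1$ on $[1,4]$. Then $\Sigma=\int_0^1A(\omega)B(\omega)\,d\omega$, where
$$A(\omega)=\sum_n\lambda(1,n)U(n/Y)e(n\omega),\qquad
B(\omega)=\sum_{\ell,m}b_\ell\lf(m)K(m)V(m/X)e(-\ell m\omega).$$
By \eqref{RS} and the divisor bound,
\begin{equation}\label{L2}
\int_0^1|A|^2\ll Y,\qquad\int_0^1|B|^2\lesssim X.
\end{equation}
Hence $|\Sigma|^2\lesssim XY$, which suffices if $q=2$ or $Y\leq(qZ)^3$. We assume from
now on that $q$ is odd and $Y>(qZ)^3$, and set
$$R=Y^\eps,\qquad C=\Bigl(\frac Y{qZ}\Bigr)^{1/2},\qquad
M=R^3\frac{(qZC)^2}X=R^3qZL,\qquad N=R^4\frac{(qZC)^3}Y=R^4(qZ)^2C.$$
Thus $C\geq Y^{1/3}$ and $N\lesssim Y$, and our goal is
\begin{equation}\label{goal}
|\Sigma|^2\lesssim X\bigl(N+q^{-1/2}NL^2+q^{-2/7}Y\bigr).
\end{equation}

\subsection{Dissecting the circle}
We apply Lemma \ref{unity} at $x=q\omega$. Its terms are indexed by the rational
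numbers, which we write as $qa/k$ with $(a,k)=1$. The reduced denominator of $qa/k$ is
$$c=k/(k,q),$$
and $c$ will always be related to $k$ in this way. For $\eta\in\Rr$ put
$t=((c/C)^2+(qcC\eta)^2)^{1/2}$, and let $\psi_k(\eta)$ be $\Psi(t)$ if $t\leq R$ and
$0$ otherwise. For $t\geq1$ we have $\Psi(t)\ll e^{-t^2}$, and $\Lambda$ has $O(Ct^2)$
vectors of length at most $t$. So $\Psi(C)$ and the discarded terms are negligible:
\begin{equation}\label{part}
\psi_k\geq0,\qquad
1-O_j(Y^{-j})\leq\sum_{k\geq1}\sum_{(a,k)=1}\psi_k(\omega-a/k)\leq1.
\end{equation}
Up to a negligible error, we therefore have
$$\Sigma=\sum_k\ \sumstar_{a\mods k}\int_\Rr\psi_k(\eta)
A\Bigl(\frac ak+\eta\Bigr)B\Bigl(\frac ak+\eta\Bigr)d\eta.$$
If $\psi_k(\eta)\neq0$, then $c\leq RC$ and $|\eta|Y\leq RZC/c$, so that
\begin{equation}\label{supp}
Z+|\eta|Y\leq2RZC/c\leq2RqZC/k.
\end{equation}
It suffices to treat a range $D\leq c<2D$ with $1\leq D\leq RC$. Put $T=R^2ZC/D$. Then
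\begin{equation}\label{TD}
T\geq1,\qquad TD^2\lesssim Y/q.
\end{equation}

\subsection{Voronoi summation for $\varphi$}
We apply Proposition \ref{vor3} to $A(a/k+\eta)$, with $F(x)=U(x/Y)e(\eta x)$.
Integration by parts gives
$$\int F(x)x^{-\sigma-it}dx\ll_{\sigma,j}
Y^{1-\sigma}\Bigl(1+\frac{|t|}{1+|\eta|Y}\Bigr)^{-j}.$$
By \eqref{supp}, the $s$-integral is thus $\ll_\sigma Y(N/(Rnd^2))^\sigma$. Taking
$\sigma$ large, we discard the terms with $nd^2>N$. In the other terms we take
$\sigma=1/2$ and discard $|t|>T$, as we may since $1+|\eta|Y\leq2T/R$.

Fix one of the signs $\pm$. For a function $E$ of $\eta$, define
$$\mcM_kE(t)=\frac{k^{3it}}{2\pi}\Gamma_\pm(\tfrac12+it)\int U(x/Y)
\Bigl(\int\psi_k(\eta)E(\eta)e(\eta x)\,d\eta\Bigr)x^{-1/2-it}dx.$$
The factor $\Gamma_\pm(\frac12+it)$ is bounded and $0\leq\psi_k\leq1$. So Plancherel's
formula, for the Mellin and Fourier transforms, gives
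\begin{equation}\label{planch}
\|\mcM_kE\|_2^2\ll\int\psi_k|E|^2\leq\|E\|_2^2.
\end{equation}
This is the only property of the linear map $\mcM_k$ that we shall use. Put
\begin{equation}\label{E}
E_{k,d,n}(\eta)=k^{-1/2}\sumstar_{a\mods k}
S\Bigl(\ov a,\pm n;\frac kd\Bigr)B\Bigl(\frac ak+\eta\Bigr).
\end{equation}
We are left with
$$\sum_{nd^2\leq N}\frac{\lambda(n,d)}{n^{1/2}}\int_{-T}^T(nd^2)^{-it}
\sum_{\substack{k\equiv0\mods d\\D\leq c<2D}}\mcM_kE_{k,d,n}(t)\,dt.$$

\subsection{Cauchy--Schwarz}
We divide the pairs $(k,d)$ in this sum into four classes:
$$\mcP_0:\ q\,\|\,k,\ q\nmid d;\qquad \mcP_1:\ q\nmid k;\qquad
\mcP_2:\ q^2\mid k,\ q\nmid d;\qquad \mcP_3:\ q\mid d.$$
Let $\Sigma_j$ be the contribution of $\mcP_j$, and put
$$\Omega_j=\sum_dd^2\sum_{n\leq N/d^2}\Bigl|\int_{-T}^T(nd^2)^{-it}
\sum_{k:\,(k,d)\in\mcP_j}\mcM_kE_{k,d,n}(t)\,dt\Bigr|^2.$$
The sum of $|\lambda(n,d)|^2/(nd^2)$ over $nd^2\leq N$ is $\lesssim1$ by \eqref{RS}.
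Its part with $q\mid d$ is $\lesssim q^{2\theta_3-2}$ by \eqref{RSp}. Hence
\begin{equation}\label{CS}
|\Sigma_j|^2\lesssim\Omega_j\quad(j=0,1,2),\qquad
|\Sigma_3|^2\lesssim q^{2\theta_3-2}\Omega_3.
\end{equation}

\section{Contribution of the degenerate pairs}

Opening the Kloosterman sum in \eqref{E} gives
$$E_{k,d,n}=\sumstar_{y\mods{k/d}}e\Bigl(\frac{ny}{k/d}\Bigr)B_{k,\pm d\ov y},\qquad
B_{k,x}(\eta)=k^{-1/2}\sumstar_{a\mods k}
e\Bigl(\frac{\ov ax}k\Bigr)B\Bigl(\frac ak+\eta\Bigr).$$
As $d\mid k$ and $y$ vary, $\pm d\ov y$ runs once through $\Zz/k\Zz$. By
\eqref{planch}, orthogonality modulo $k$, \eqref{part} and \eqref{L2},
$$\sum_{k,d,y}\|\mcM_kB_{k,\pm d\ov y}\|_2^2
\ll\sum_k\ \sumstar_{a\mods k}\int\psi_k(\eta)
\Bigl|B\Bigl(\frac ak+\eta\Bigr)\Bigr|^2d\eta\leq\int_0^1|B|^2\lesssim X.$$

For fixed $d$, the fractions $y/(k/d)$ are distinct modulo $1$. In $\mcP_1$ their
denominators are less than $2D/d$. In $\mcP_2$ they have the form $q^2c'$ with
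$c'<2D/(qd)$. In both cases the fractions are $(2D/d)^{-2}$-spaced. In $\mcP_3$ the
denominators are less than $2qD/d$, so the fractions are $(2qD/d)^{-2}$-spaced.
We apply \eqref{LS} and Lemma \ref{gal}, with $N/d^2$ in place of $N$, and sum over
$d$. This gives
$$\Omega_1+\Omega_2\lesssim(N+TD^2)X,\qquad\Omega_3\lesssim(N+q^2TD^2)X.$$
Since $2\theta_3-1=-2/7$, it follows from \eqref{TD} and \eqref{CS} that
\begin{equation}\label{deg}
|\Sigma_1|^2+|\Sigma_2|^2+|\Sigma_3|^2\lesssim X(N+q^{-2/7}Y).
\end{equation}

\section{Contribution of the generic pairs}\label{secgen}

In this section $k=cq$ with $q\nmid c$, and $d\mid c$. For a function $F$ on $\Fq$, put
$F^\dagger(v)=\widehat F(\ov v)$ for $v\neq0$, and $F^\dagger(0)=0$. Note that
$\|F^\dagger\|_2\leq\|F\|_2$. For $\alpha\in\Fq$ and $\beta\in\Fqt$ define
$$G_{\alpha,\beta}(x)=\Kl_2(\alpha x)K(\beta x),\qquad
H_{\alpha,\beta}=(G_{\alpha,\beta}^\dagger)^\dagger.$$
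The following inequality is proved in \S\ref{secsieve}. It is the only place where the
goodness of $\mcF$ is used.

\begin{proposition}\label{sieve}
Let $\xi$ run over the reduced fractions modulo $1$ whose denominator is prime to $q$
and at most $D_0$, where $D_0\geq1$. For any interval $J$ and any complex numbers
$\gamma_{\xi,\alpha,\beta}$,
\begin{multline*}
\sum_{n\in J}\Bigl|\sum_{\xi,\alpha,\beta}
\gamma_{\xi,\alpha,\beta}\,e(n\xi)\widehat H_{\alpha,\beta}(n)\Bigr|^2\\
\ll(|J|+D_0^2)\sum_{\xi,\alpha}\Bigl(\sum_\beta|\gamma_{\xi,\alpha,\beta}|\Bigr)^2
+\frac{|J|+qD_0^2}{q^{1/2}}
\sum_\xi\Bigl(\sum_{\alpha,\beta}|\gamma_{\xi,\alpha,\beta}|\Bigr)^2.
\end{multline*}
The implied constant depends only on $C(\mcF)$.
\end{proposition}

\subsection{Voronoi summation for $f$}
Given $c$ and $\ell$, put $g=(\ell,c)$, $\ell=g\ell_1$ and $c=gc_1$. In sums over
$(\ell,m)$ below, $m$ is a non-zero multiple of $g^2$. For such $m$, and suppressing
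the dependence on $c$, let
$$\nu_{\ell,m}=g\lf\Bigl(\frac{|m|}{g^2}\Bigr)-gq\lf\Bigl(\frac{|m|}{g^2q^2}\Bigr),
\qquad
I_{\ell,m}(\eta)=\int V(x/X)e(-\eta\ell x)\mcJ\Bigl(\frac{mx}{k^2}\Bigr)dx.$$
Let also $\rho_{\ell,m}=(m/g)\ov{\ell_1}$, where $\ell_1$ is inverted modulo $c_1$.
This is well defined modulo $c$, and
\begin{equation}\label{rho}
\ell\rho_{\ell,m}\equiv m\mods c.
\end{equation}

\begin{lemma}\label{dualB}
Let $a=qa_1+cu$ with $(a_1,c)=(u,q)=1$. Then
$$B\Bigl(\frac ak+\eta\Bigr)=\frac1k\sum_{\ell,m}b_\ell\,\nu_{\ell,m}\,
e\Bigl(\frac{\rho_{\ell,m}\ov{a_1q^2}}c\Bigr)
\widehat G_{m\ov c^2,1}(-u\ell)\,I_{\ell,m}(\eta).$$
\end{lemma}

\begin{proof}
By Fourier inversion modulo $q$,
$$K(n)e\Bigl(-\frac{a\ell n}k\Bigr)=q^{-1/2}\sum_{h\in\Fq}\widehat K(h-u\ell)\,
e\Bigl(-n\Bigl(\frac{a_1\ell_1}{c_1}+\frac hq\Bigr)\Bigr).$$
We apply Proposition \ref{vor2} for each $\ell$ and $h$.

For $h\neq0$ the modulus is $c_1q=k/g$. Writing the dual variable as $m/g^2$, we obtain
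the phase $e(\rho_{\ell,m}\ov{a_1q^2}/c)\,e(m\ov{hc^2}/q)$. Since $K(0)=0$,
$$q^{-1/2}\sum_{h\neq0}\widehat K(h-u\ell)e\Bigl(\frac{m\ov{hc^2}}q\Bigr)
=\frac1q\sum_{x\neq0}K(x)S(x,m\ov c^2;q)e\Bigl(-\frac{u\ell x}q\Bigr)
=\widehat G_{m\ov c^2,1}(-u\ell).$$
This accounts for the first term of $\nu_{\ell,m}$.

For $h=0$ the modulus is $c_1=k/(gq)$. Writing the dual variable as $m/(gq)^2$, we
obtain the phase $e(\rho_{\ell,m}\ov{a_1q^2}/c)$. Here $q\mid m$ and
$q^{-1/2}\widehat K=-\widehat G_{0,1}$, which accounts for the second term.
\end{proof}

By \eqref{decay} and \eqref{supp}, the terms with $|m|>M$ are negligible on the support
of $\psi_k$, and we drop them. By Plancherel's formula and $\mcJ(y)\ll|y|^{-1/4}$,
\begin{equation}\label{I}
\|I_{\ell,m}\|_2^2=\frac1\ell\int\Bigl|V(x/X)\mcJ\Bigl(\frac{mx}{k^2}\Bigr)\Bigr|^2dx
\ll\frac{kX^{1/2}}{L|m|^{1/2}}.
\end{equation}
We also have $|m|^{-1/4}|\nu_{\ell,m}|\leq w(m)$, where
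$w(m)=|m|^{-1/4}\sum_{h\mid k}h\,|\lf(|m|/h^2)|$. Applying \eqref{RS} for each divisor
$h$ gives
\begin{equation}\label{w}
\sum_{0<|m|\leq M}w(m)^2\lesssim M^{1/2}.
\end{equation}

\subsection{The $a$-sum}
For $a=qa_1+cu$, the Chinese remainder theorem gives
$$S\Bigl(\ov a,\pm n;\frac kd\Bigr)
=\sumstar_{z\mods{c/d}}e\Bigl(\frac{nz\pm\ov{a_1zq^3}}{c/d}\Bigr)
\sum_{v\in\Fqt}e\Bigl(\frac{nv\pm d^2\,\ov{uvc^3}}q\Bigr).$$
We insert this and Lemma \ref{dualB} into \eqref{E}. The sum over $a_1$ is the
Ramanujan sum $S(0,\rho_{\ell,m}\pm d\,\ov{qz};c)$, where $qz$ is inverted modulo
$c/d$. For the sum over $u$, put
\begin{equation}\label{ab}
\alpha=\mp mc\,\ov{\ell d^2}\in\Fq,\qquad\beta=\mp c^3\,\ov{\ell d^2}\in\Fqt.
\end{equation}
Then $G_{\alpha,\beta}(x)=G_{m\ov c^2,1}(\beta x)$, and the substitution
$\ov x=-u\ell\beta$ yields
$$\sum_{u\neq0}\widehat G_{m\ov c^2,1}(-u\ell)\,e\Bigl(\frac{\pm d^2\,\ov{uvc^3}}q\Bigr)
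=\sum_{x\neq0}\widehat G_{\alpha,\beta}(\ov x)e\Bigl(\frac{x\ov v}q\Bigr)
=q^{1/2}H_{\alpha,\beta}(v).$$
Summing over $v$, we find that
$$E_{k,d,n}=\sumstar_{z\mods{c/d}}\ \sum_{\ell,m}
\Bigl[\frac q{k^{3/2}}\,b_\ell\,\nu_{\ell,m}\,
S(0,\rho_{\ell,m}\pm d\,\ov{qz};c)\,I_{\ell,m}\Bigr]
e\Bigl(\frac{nz}{c/d}\Bigr)\widehat H_{\alpha,\beta}(n).$$
By \eqref{planch} and \eqref{I}, the image under $\mcM_k$ of the function in brackets
has $L^2$-norm
$$\ll\frac{X^{1/4}}{L^{1/2}}\,|b_\ell|\,w(m)\,
\frac{|S(0,\rho_{\ell,m}\pm d\,\ov{qz};c)|}c.$$

\subsection{Bounding $\Omega_0$}
For each $d$ we apply Proposition \ref{sieve}, with $\xi=z/(c/d)$ and $D_0=2D/d$, and
then Lemma \ref{gal}. Given $d$, the fraction $\xi$ determines $c$ and $z$. By
\eqref{ab}, fixing $\alpha$ then amounts to fixing $m\ov\ell$ modulo $q$. Given $c$, the
class $y=\pm d\,\ov{qz}$ runs once through $\Zz/c\Zz$ as $d$ and $z$ vary. Therefore, up
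to a negligible error,
\begin{equation}\label{Om0}
\Omega_0\ll(N+TD^2)\,Q_q+q^{-1/2}(N+qTD^2)\,Q_1,
\end{equation}
where, for $h\in\{1,q\}$,
$$Q_h=\frac{X^{1/2}}L\sum_{\substack{D\leq c<2D\\q\nmid c}}\ \sum_{j\mods h}\
\sum_{y\mods c}\Bigl(\sum_{\substack{\ell,m\\m\equiv j\ell\mods h}}
|b_\ell|\,w(m)\frac{|S(0,\rho_{\ell,m}+y;c)|}c\Bigr)^2.$$

We have $\sum_{y\mods c}|S(0,y;c)|\leq\sum_{y\mods c}(y,c)\lesssim c$. By Young's
convolution inequality on $\Zz/c\Zz$, the sum over $j$ and $y$ is thus
$$\lesssim\sum_{\substack{\rho_{\ell,m}\equiv\rho_{\ell',m'}\mods c\\
\ell m'\equiv\ell'm\mods h}}|b_\ell b_{\ell'}|\,w(m)w(m').$$
By \eqref{rho}, the two congruences imply $\ell m'\equiv\ell'm\mods{ch}$. Let $W(n)$ be
the sum of $|b_\ell|w(m')$ over all factorizations $n=\ell m'$ with $0<|m'|\leq M$. It
vanishes unless $0<|n|\leq2LM$. By the divisor bound and \eqref{w}, the last sum is at
most
$$\sum_{n\equiv n'\mods{ch}}W(n)W(n')\ll\Bigl(1+\frac{LM}{ch}\Bigr)\sum_nW(n)^2
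\lesssim\Bigl(1+\frac{LM}{ch}\Bigr)M^{1/2}.$$
We sum over $c$. Since $D\lesssim C$ and $(XM)^{1/2}C\lesssim qZC^2=XL$, we get
$$Q_h\lesssim X\Bigl(1+\frac{LM}{hC}\Bigr).$$
Now insert this in \eqref{Om0}, and use \eqref{TD}, $N\lesssim Y$ and $YLM/C\leq NL^2$:
$$\Omega_0\lesssim XN+q^{-1/2}XY\Bigl(1+\frac{LM}C\Bigr)
\leq X\bigl(N+q^{-1/2}Y+q^{-1/2}NL^2\bigr).$$
With \eqref{CS} and \eqref{deg}, this proves \eqref{goal} and hence
Proposition \ref{bil}.

\section{Bounding $S^t_V(K,X)$: conclusion}\label{secfinal}

\subsection{Proof of Theorem \ref{main}}
Here $\lesssim$ hides a factor $(qX)^{O(\eps)}$. Applying the two relations
\eqref{hecke1} in turn, with $h=sg$, we get
$$S^t_V(K,X)=\sum_{r,s,g\geq1}\mu(sg)\mu(g)\lambda(r,1)\lf(s)\,S_{g,\,r^2s^3g^4},$$
where
$$S_{g,j}=\sum_m\lambda(1,gm)\lf(m)K(jm)V(jm/X).$$
We claim that for $g\leq j\leq2X$,
\begin{equation}\label{claim}
S_{g,j}\lesssim g^{5/4}j^{-3/4}(ZX)^{3/4}q^{11/16}+g^{1/2}j^{-1/2}Xq^{-1/8}.
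\end{equation}
This implies the theorem. Indeed, by \eqref{RS} the resulting sums over $r$, $s$ and
$g$ are all bounded, except for $\sum_{r\leq2X}|\lambda(r,1)|/r\ll\log2X$.

Put $P=q^{1/4}$ and $X'=X/j$. Cauchy--Schwarz and \eqref{RS} give
$S_{g,j}\ll g^{1/2}X'$, which proves \eqref{claim} if $j\geq P$ or if $q$ is bounded.
Assume then that $j<P$ and that $q$ is large. By \eqref{RS} and \eqref{RSp}, the terms
with $q\mid m$ contribute $O(g^{1/2}X'q^{\theta_2-1/2})$, and we remove them.

Let $p$ run over the primes in $[P,2P]$, none of which divides $gq$, and let
$\Pi=\sum_p|\lambda(1,p)|^2$. By \eqref{hecke2},
$$\lambda(1,gm)=\frac1\Pi\sum_p\ov{\lambda(1,p)}
\bigl(\lambda(1,gpm)+\lambda(p,gm/p)\bigr).$$
By \eqref{PNT} we have $\Pi^{-1}\sum_p|\lambda(1,p)|\lesssim1$. So by \eqref{RSp} the
second term contributes
$$\lesssim\max_p\sum_{m\leq2X'/p}|\lambda(p,gm)\lf(pm)|
\ll g^{1/2}X'P^{\theta_2+\theta_3-1}\leq g^{1/2}X'q^{-1/8}.$$
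The first term contributes $\Pi^{-1/2}\Sigma$, where $\Sigma$ is the sum of
Proposition \ref{bil} for the length $X'$, the good sheaf $[\times j]^*\mcF$, and
$$L=gP,\qquad b_{gp}=\Pi^{-1/2}\ov{\lambda(1,p)}.$$
As $L^2q^{-1/2}=g^2$, the proposition gives
$$\Pi^{-1}|\Sigma|^2\lesssim g^{5/2}(ZX')^{3/2}q^{11/8}+gX'^2q^{-2/7},$$
and \eqref{claim} follows.\qed

\subsection{Proof of Corollary \ref{cor}}
If $Z\leq q^{10}$, then $X\leq q^{44}$ and the corollary follows from
Theorem \ref{main}.

If $Z>q^{10}$, the convexity bound suffices. Write $K=K(0)+\sum_{\chi\mods q}c_\chi\chi$
with $c_\chi\ll1$. The corresponding Dirichlet series are $L(\varphi\times f,s)$, with
or without its Euler factor at $q$, and the twists $L(\varphi\times f\times\chi,s)$.
They are entire, and they are $\ll(q(1+|t|))^{3+\eps}$ at $s=it$ (see
\cite[Chapter 5]{IK}; the inverse of the Euler factor is $O(q^3)$ there). By \eqref{V}
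and Plancherel's formula, the Mellin transform of $V$ satisfies
$\int|\widetilde V(it)|^2(1+|t|/Z)^{10}dt\ll1$. Mellin inversion and Cauchy--Schwarz now
give
$$S^t_V(K,X)\ll q^{4+\eps}\int|\widetilde V(it)|(1+|t|)^{3+\eps}dt
\ll q^{4+\eps}Z^{7/2+\eps}\ll Z^4\leq ZX^{3/4}.$$
This completes the proof.\qed

\section{A large sieve inequality for certain trace functions}\label{secsieve}

It remains to prove Proposition \ref{sieve}. In this section $q$ is odd, sheaves are
middle extensions on $\mathbf P^1_{\Fq}$, and irreducibility and isomorphism are
geometric. Implied constants depend only on $C(\mcF)$. We write $t_\mcA$ for the trace
function of $\mcA$, and $\mcL_s$ for the Artin--Schreier sheaf attached to $x\mapsto sx$.

\subsection{Standard facts}
We use the following results.

(a) \emph{Quasi-orthogonality} (\cite{De}; see \cite[\S5]{FKMS}). If $\mcA$ and $\mcA'$
are irreducible, pure of weight $0$ and of bounded conductor, their trace functions are
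bounded, and $\sum_vt_\mcA(v)\ov{t_{\mcA'}(v)}\ll q^{1/2}$ unless $\mcA\simeq\mcA'$.

(b) \emph{The Kloosterman sheaf} \cite[4.1.1, 7.4.1, 10.4.5, 11.1]{GKM}. For
$\alpha\neq0$, the sheaf $[\times\alpha]^*\KL_2$ is lisse of rank $2$ and weight $0$ on
$\Gm$, where we normalize its trace function to be $\Kl_2(\alpha x)$. Its geometric
monodromy group is $\SL_2$. At $0$ it is a single unipotent block, and at $\infty$ its
slopes are $1/2$. After pull-back by $x\mapsto x^2$, the wild inertia group at $\infty$
acts through $\mcL_{2\sqrt\alpha}\oplus\mcL_{-2\sqrt\alpha}$.

(c) \emph{The Fourier transform} (\cite[\S7.3]{ESDE}, \cite[\S8]{FKM}). If $\mcA$ is
irreducible, Fourier and pure of weight $0$, so is its normalized Fourier transform
$\widehat\mcA$. It has trace function $-\widehat{t_\mcA}$, and its own Fourier transform
is $[\times(-1)]^*\mcA$. Fourier transforms and tensor products of sheaves of bounded
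conductor have bounded conductor. We put $\mcA^\dagger=[x\mapsto1/x]^*\widehat\mcA$; its
trace function on $\Fqt$ is $-t_\mcA^\dagger$.

(d) \emph{Laumon's stationary phase} (\cite{La}; see \cite[\S7.4]{ESDE}). Write
$\mcA(s)$ for the representation of the inertia group $I_s$ attached to $\mcA$. For
$\mcA$ as in (c),
$$\widehat\mcA(\infty)\simeq W\oplus\bigoplus_{s\in\ov{\mathbf F}_q}
\Phi\bigl(\mcA(s)/\mcA(s)^{I_s}\bigr)\otimes\mcL_s.$$
Here $W$ has slopes $>1$, and vanishes exactly when all slopes of $\mcA$ at $\infty$ are
$\leq1$. The functor $\Phi$ is an equivalence onto the representations of $I_\infty$
with slopes $<1$. It changes slope $\sigma$ into $\sigma/(1+\sigma)$, and sends a
unipotent block to a unipotent block of the same size.

Call a representation \emph{$j$-unipotent} if it is unipotent with all blocks of size
at most $j$. Two consequences of (d) are immediate.
\begin{enumerate}
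\item[(d1)] If $\widehat\mcA$ is $j$-unipotent at $\infty$, then $\mcA$ is lisse on
$\Gm$, is $(j+1)$-unipotent at $0$, and has slopes $\leq1$ at $\infty$.
\item[(d2)] If $\mcA$ is lisse on $\Gm$ with slopes $\leq1$ at $0$ and at $\infty$, then
$\widehat\mcA$ has slopes $\leq1/2$ at $\infty$.
\end{enumerate}

\subsection{The sheaves $\mcH_{\alpha,\beta}$}
Let $\alpha,\beta\in\Fqt$. Put $\mcK=[\times\alpha]^*\KL_2$ and
$\mcF'=[\times\beta]^*\mcF$, and let $\mcG=\mcG_{\alpha,\beta}$ be the middle extension
of $\mcK\otimes\mcF'$.

\begin{lemma}\label{irr}
The sheaf $\mcG$ is irreducible. Only $O(1)$ values of $\alpha$ occur among the pairs
$(\alpha,\beta)$ for which $\mcG_{\alpha,\beta}$ lies in a given isomorphism class.
\end{lemma}

\begin{proof}
We work with representations of the geometric fundamental group $\pi_1$ of a small open
set. Being pure, $\mcG$ is semisimple. We have $\End(\mcK)=1\oplus\Ad(\mcK)$, where
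$\Ad(\mcK)$ is an irreducible, self-dual and faithful representation of
$\SL_2/\{\pm1\}$. Hence
$$\dim\End(\mcG)^{\pi_1}=1+\dim\Hom_{\pi_1}(\Ad(\mcK),\End(\mcF')).$$
If the last term were non-zero, $\Ad(\mcK)$ would be a subrepresentation of
$\End(\mcF')$, and so would factor through the geometric monodromy group of $\mcF'$.
This contradicts (MO) with $\lambda=\alpha/\beta$. So $\mcG$ is irreducible.

Since $\End(\mcK)\subset\End(\mcG)$, fact (b) shows that the character
$\mcL_{4\sqrt\alpha}$ of the wild inertia group at $\infty$ occurs in
$[x\mapsto x^2]^*\End(\mcG)$. Distinct $\alpha$ give distinct characters, so a given
class allows at most $(\rank\mcG)^2$ values of $\alpha$.
\end{proof}

\begin{lemma}\label{ram}
The sheaf $\mcG^\dagger$ cannot at once be lisse on $\Gm$, be $2$-unipotent at $0$, and
have slopes $\leq1$ at $\infty$.
\end{lemma}

\begin{proof}
Suppose otherwise. Then $\widehat\mcG$ is lisse on $\Gm$, is $2$-unipotent at $\infty$,
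and has slopes $\leq1$ at $0$. By (d1), $\mcG$ is lisse on $\Gm$ and $3$-unipotent at
$0$. By (d2) applied to $\widehat\mcG$, the slopes of $\mcG$ at $\infty$ are $\leq1/2$.

Generically, $\mcF'$ is a direct summand of $\mcK^\vee\otimes\mcG$. It is therefore
lisse on $\Gm$ and unipotent at $0$, and its slopes at $\infty$ are $\leq1/2$. By (SL)
they are $<1/2$, so $\Swan_\infty(\mcF')<\frac12\rank\mcF'$. A block of size $j$ in
$\mcF'(0)$ produces a block of size $j+1$ in $\mcG(0)$. So $\mcF'$ is $2$-unipotent at
$0$, and $\dim\mcF'(0)^{I_0}\geq\frac12\rank\mcF'$. The Euler--Poincar\'e formula now
gives
$$\chi_c(\mathbf A^1_{\ov{\mathbf F}_q},\mcF')
=\dim\mcF'(0)^{I_0}-\Swan_\infty(\mcF')>0.$$
This is impossible, since $H_c^0$ and $H^2_c$ vanish for a non-constant irreducible
middle extension sheaf on $\mathbf A^1$.
\end{proof}

Constant and Artin--Schreier sheaves have the three properties in Lemma \ref{ram}. So
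$\mcG^\dagger$ is Fourier, and we may define
$$\mcH_{\alpha,\beta}=(\mcG_{\alpha,\beta}^\dagger)^\dagger.$$
By (c), this sheaf is irreducible, pure of weight $0$ and of bounded conductor. It has
three further properties.
\begin{enumerate}
\item[(H1)] \emph{$\|H_{\alpha,\beta}-t_{\mcH_{\alpha,\beta}}\|_2\ll1$.} Indeed,
$G_{\alpha,\beta}-t_\mcG$ is bounded and supported on $O(1)$ points, the map
$F\mapsto F^\dagger$ is a contraction, and each use of (c) alters one value by $O(1)$.
\item[(H2)] \emph{$\mcH_{\alpha,\beta}$ is singular at $0$.} Otherwise the Fourier
transform of $\mcG^\dagger$ would be $1$-unipotent at $\infty$, and (d1) would
contradict Lemma \ref{ram}.
\item[(H3)] \emph{Each isomorphism class of sheaves $\mcH_{\alpha,\beta}$ involves
$O(1)$ values of $\alpha$.} By Fourier inversion, the class of $\mcH_{\alpha,\beta}$
determines that of $\mcG_{\alpha,\beta}$, and Lemma \ref{irr} applies.
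\end{enumerate}

\subsection{Proof of Proposition \ref{sieve}}
Denote the sum \eqref{corr} by $\mathcal C(\delta)$. We always have
$\|H_{\alpha,\beta}\|_2\ll q^{1/2}$, and
$\|H_{0,\beta}\|_2\leq\|G_{0,\beta}\|_2\ll1$. By (H1) and (a), it follows that
\begin{equation}\label{C}
\mathcal C(\delta)\ll q^{1/2}+q\cdot\mathbf 1\bigl(\alpha\alpha'\neq0\text{ and }
\mcH_{\alpha',\beta'}\simeq[+\delta]^*\mcH_{\alpha,\beta}\bigr).
\end{equation}

We may assume $|J|\geq1$. Majorize the indicator function of $J$ by a non-negative
Schwartz function whose Fourier transform is $O(|J|)$ and is supported in
$[-1/|J|,1/|J|]$. Expand the square, note that
$$\widehat H_{\alpha,\beta}(n)\ov{\widehat H_{\alpha',\beta'}(n)}
=\frac1q\sum_{\delta\in\Fq}\mathcal C(\delta)e(n\delta/q),$$
and apply Poisson summation in $n$. The left side of the proposition is then
\begin{equation}\label{open}
\ll\frac{|J|}q\sum_{\substack{\xi,\xi',\delta\\\|\xi-\xi'+\delta/q\|\leq1/|J|}}\
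\sum_{\alpha,\beta,\alpha',\beta'}
|\gamma_{\xi,\alpha,\beta}\gamma_{\xi',\alpha',\beta'}|\,|\mathcal C(\delta)|,
\end{equation}
where $\|\cdot\|$ is the distance to $\Zz$. The conditions in \eqref{C} and \eqref{open}
are unchanged when the primed and unprimed variables are exchanged and $\delta$ is
replaced by $-\delta$. So, using $2xy\leq x^2+y^2$, it suffices to count the primed
variables and $\delta$ in terms of the unprimed ones.

Consider the first term of \eqref{C}. The points $\xi'-\delta/q$ are distinct modulo $1$
and $(qD_0^2)^{-1}$-spaced. Each $\xi$ therefore occurs with $O(1+qD_0^2/|J|)$ pairs
$(\xi',\delta)$. This gives the second term of the proposition.

Now consider the second term of \eqref{C}. For an isomorphism class $\kappa$, let
$\gamma(\xi,\kappa)$ be the sum of $|\gamma_{\xi,\alpha,\beta}|$ over the
$(\alpha,\beta)$ with $\alpha\neq0$ and $\mcH_{\alpha,\beta}\in\kappa$. We must bound
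$|J|\sum\gamma(\xi,\kappa)\gamma(\xi',\kappa')$, where $\xi,\xi',\delta$ are as in
\eqref{open} and $\kappa'=[+\delta]^*\kappa$. Fix $(\xi,\kappa)$. By (H2), $\kappa'$ is
singular at $0$, so $\delta$ is one of the $O(1)$ singular points of $\kappa$. Each such
$\delta$ determines $\kappa'$ and leaves $O(1+D_0^2/|J|)$ choices of $\xi'$. The
contribution is thus
$$\ll(|J|+D_0^2)\sum_{\xi,\kappa}\gamma(\xi,\kappa)^2
\ll(|J|+D_0^2)\sum_{\xi,\alpha}\Bigl(\sum_\beta|\gamma_{\xi,\alpha,\beta}|\Bigr)^2,$$
by (H3) and Cauchy--Schwarz. This is the first term of the proposition.\qed

\end{document}
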